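# A direct operational proof of the 8/27 bound for the parallel or tester

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goubault-Larrecq proved that a probabilistic PCF program can fool the parallel or tester with probability 8/27, and no more. His proof uses a domain-theoretic model, an adequacy theorem and a ternary logical relation. We give a short proof from the transition rules alone. Run the program on two free variables. Each branch of this run fails at least one of the tester's three tests. The three success probabilities therefore sum to at most 2, and their product is at most (2/3)³.

## 1. Introduction

The parallel or tester calls its argument $f$ three times. It checks that $f(\text{false},\text{false})$ is false and that $f(\text{true},\Omega)$ and $f(\Omega,\text{true})$ are true, where $\Omega$ diverges. No deterministic PCF program passes all three tests [6]. Goubault-Larrecq [5] showed that in the probabilistic language $\mathrm{PCF}_{\mathsf P}$ the best probability of passing is exactly $8/27$.

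**The previous proof.** The only earlier proof I know is the one in [5]. It has four parts:

1. an interpretation of the language in dcpos and continuous valuations;
2. soundness and adequacy of that interpretation, the latter by a logical relation;
3. a second, ternary logical relation, built over a convex polytope, with its basic lemma;
4. an optimization over the resulting constraints.

That paper remarks: "One may wonder whether a direct operational approach would work, but I doubt it strongly."

**What is new.** We give a direct operational proof of both the bound and its attainment, for the same language, machine and tester. It consists of two short lemmas about run trees and the inequality of arithmetic and geometric means. It uses no denotational semantics, logical relation, or normalization theorem, and it assumes no result from the literature on PCF. It also shows how every optimal program must begin its computation (Section 6).

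**Credit.** The theorem and the optimal program are from [5], where the inequality of Lemma 1 is implicit in the constraints derived from the logical relation. Our proof of that lemma is a weighted version of the classical sequentiality argument, which asks which argument is evaluated first. See Plotkin's activity lemma [6] and the sketch in [7, §11.8]. Danos and Harmer [1] decompose probabilistic strategies into deterministic strategies and a coin, which is the intuition for using that argument here. Ehrhard [2] runs a Krivine machine on open probabilistic terms to approximate convergence probabilities. Identities like Lemma 2 are standard for probabilistic PCF (see [3]), and ours is the operational form of sequencing in the probabilistic monad [4]. We prove it in full for this machine.

## 2. Definitions and statement

The definitions in this section are those of [5].

### The language

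Types are given by $\sigma,\tau ::= \mathtt{int}\mid D\tau\mid\sigma\to\tau$, where $D\tau$ is the type of random computations of a $\tau$. Terms are given by

$$
\begin{aligned}
M,N,L ::={}& x\mid n\mid \mathtt{succ}\,M\mid\mathtt{pred}\,M\mid \mathtt{if}\ L=0\ \mathtt{then}\ M\ \mathtt{else}\ N\\
&\mid \lambda x.M\mid MN\mid\mathtt{rec}\,M\mid M\oplus N\mid\mathtt{ret}\,M\mid\mathtt{bind}\,M\,N,
\end{aligned}
$$

with $n\in\mathbb Z$. They are simply typed as in PCF, with recursion allowed at the types $\sigma_1\to\dots\to\sigma_k\to D\tau$ ($k\ge0$). In addition:

- $M\oplus N:D\tau$ if $M,N:D\tau$;
- $\mathtt{ret}\,M:D\tau$ if $M:\tau$;
- $\mathtt{bind}\,M\,N:D\tau$ if $M:D\sigma$ and $N:\sigma\to D\tau$.

### The machine

A *frame* $E$ is one of

$$[\_\,N],\quad[\mathtt{succ}\,\_],\quad[\mathtt{pred}\,\_],\quad[\mathtt{if}\ \_=0\ \mathtt{then}\ A\ \mathtt{else}\ B],\quad[\mathtt{bind}\,\_\,N],$$

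and $E[M]$ is the term obtained by filling its hole with $M$. A *stack* $C$ is a *base*, either $[\_]$ or $[\mathtt{ret}\,\_]$, followed by zero or more frames. Its last entry is its *top*. A *configuration* $C\cdot M$ consists of a stack and a term $M$, the *focus*. Configurations may contain free variables.

The rules are as follows. The two choice steps have weight $1/2$ each, and all other steps have weight 1.

$$
\begin{array}{ll}
\text{(push)} & C\cdot E[M]\to CE\cdot M\\
\text{(rec)} & C\cdot\mathtt{rec}\,M\to C\cdot M(\mathtt{rec}\,M)\\
\text{(choice)} & C\cdot M\oplus N\to C\cdot M,\qquad C\cdot M\oplus N\to C\cdot N\\
(\beta) & C[\_\,N]\cdot\lambda x.M\to C\cdot M[x:=N]\\
\text{(arith)} & C[\mathtt{succ}\,\_]\cdot n\to C\cdot(n+1),\qquad C[\mathtt{pred}\,\_]\cdot n\to C\cdot(n-1)\\
\text{(if)} & C[\mathtt{if}\ \_=0\ \mathtt{then}\ A\ \mathtt{else}\ B]\cdot n\to C\cdot A\ \text{ if }n=0,\quad C\cdot B\ \text{ if }n\ne0\\
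\text{(bind)} & C[\mathtt{bind}\,\_\,N]\cdot\mathtt{ret}\,M\to C\cdot NM\\
\text{(ret)} & [\_]\cdot\mathtt{ret}\,M\to[\mathtt{ret}\,\_]\cdot M\qquad(M:\mathtt{int})
\end{array}
$$

Which rule applies depends only on the outermost constructor of the focus and on the kind of entry on top of the stack. Here each numeral counts as a constructor. No rule applies when the focus is a variable.

For $M:D\,\mathtt{int}$, the *run tree* $T(M)$ has root $[\_]\cdot M$, and each node has one child for each step from it. A choice node has two children even if they carry the same configuration. The *weight* of a node is the product of the weights on the path to it. A leaf $[\mathtt{ret}\,\_]\cdot n$ *returns* $n$. Put

$$\mu_M(n)=\Pr[M\downarrow n]=\text{the total weight of the leaves of }T(M)\text{ that return }n,$$

and $\mu_M({\ne}0)=\sum_{n\ne0}\mu_M(n)$. We write $\delta_n$ for the unit mass at $n$.

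The weights of a node's children, if it has any, sum to its own weight. Hence the leaves below a node have total weight at most that of the node. This holds for leaves of bounded depth by induction, and then for all leaves by taking the supremum.

### The tester

Let $\mathtt{tt}=\mathtt{ret}\,0$, $\mathtt{ff}=\mathtt{ret}\,1$ and $\Omega=\mathtt{rec}(\lambda w.w)$, all of type $D\,\mathtt{int}$. On any stack, $\Omega$ loops:

$$C\cdot\Omega\to C\cdot(\lambda w.w)\Omega\to C[\_\,\Omega]\cdot\lambda w.w\to C\cdot\Omega .$$

We have $\mu_{\mathtt{tt}}=\delta_0$, $\mu_{\mathtt{ff}}=\delta_1$ and $\mu_\Omega=0$. For $M,A,B:D\,\mathtt{int}$ and $v$ fresh, abbreviate

$$\mathtt{test}(M,A,B)=\mathtt{bind}\ M\ (\lambda v.\ \mathtt{if}\ v=0\ \mathtt{then}\ A\ \mathtt{else}\ B).$$

In this notation, the tester, the two sequential ors, and the "poor man's parallel or" of [5] are

$$
\begin{aligned}
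\mathtt{portest}&=\lambda f.\ \mathtt{test}\Big(f\,\mathtt{ff}\,\mathtt{ff},\ \Omega,\ \mathtt{test}\big(f\,\mathtt{tt}\,\Omega,\ \mathtt{test}(f\,\Omega\,\mathtt{tt},\ \mathtt{tt},\ \Omega),\ \Omega\big)\Big),\\
\mathtt{lror}&=\lambda x.\lambda y.\ \mathtt{test}(x,\mathtt{tt},y),\\
\mathtt{rlor}&=\lambda x.\lambda y.\ \mathtt{test}(y,\mathtt{tt},x),\\
\mathtt{pmpor}&=\lambda x.\lambda y.\ \mathtt{rec}\big(\lambda r.\ (\mathtt{lror}\,x\,y\oplus\mathtt{rlor}\,x\,y)\oplus(\mathtt{tt}\oplus r)\big).
\end{aligned}
$$

**Theorem** (Goubault-Larrecq). *For every closed term $P:D\,\mathtt{int}\to D\,\mathtt{int}\to D\,\mathtt{int}$,*

$$\Pr[\mathtt{portest}\,P\downarrow0]\le 8/27 .$$

*Equality holds for $P=\mathtt{pmpor}$.*

## 3. The three tests

Fix such a $P$. Its probabilities of passing the three tests separately are

$$p_1=\mu_{P\,\mathtt{ff}\,\mathtt{ff}}({\ne}0),\qquad p_2=\mu_{P\,\mathtt{tt}\,\Omega}(0),\qquad p_3=\mu_{P\,\Omega\,\mathtt{tt}}(0).$$

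**Lemma 1.** $p_1+p_2+p_3\le2$.

*Proof.* Let $x,y$ be distinct variables of type $D\,\mathtt{int}$. In the tree $T(P\,x\,y)$, let

- $a$ be the total weight of the leaves with focus $x$;
- $b$ be the total weight of the leaves with focus $y$;
- $c$ be the total weight of the leaves that return 0;
- $d$ be the total weight of the leaves that return a nonzero integer.

These sets of leaves are disjoint, so $a+b+c+d\le1$.

Let $\theta=[x:=M,\ y:=N]$ with $M,N$ closed, and let $s$ be a configuration whose focus is neither $x$ nor $y$. Applying $\theta$ throughout $s$ changes neither the outermost constructor of the focus nor the kind of the top entry. So the same rules apply to $s$ and to $s\theta$, and $s\theta$ returns $n$ exactly when $s$ does. Each rule also commutes with $\theta$. For $(\beta)$ this is the identity $(L[v:=Q])\theta=(L\theta)[v:=Q\theta]$, with the bound variable $v$ chosen different from $x,y$. For the other rules it is immediate. The steps from $s\theta$ are therefore exactly the steps $s\theta\to t\theta$ with $s\to t$, and they have the same weights.

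It follows that $T(P\,M\,N)$ is obtained from $T(P\,x\,y)$ by applying $\theta$ to every node and continuing the run from the leaves whose focus was $x$ or $y$. Such a continuation contributes at most the weight of its starting node to the probability of passing a test. It contributes nothing if its focus has become $\Omega$. Taking $(M,N)$ to be $(\mathtt{ff},\mathtt{ff})$, $(\mathtt{tt},\Omega)$ and $(\Omega,\mathtt{tt})$ in turn gives

$$p_1\le a+b+d,\qquad p_2\le a+c,\qquad p_3\le b+c.\tag{1}$$

Hence $p_1+p_2+p_3\le2(a+b+c)+d\le2$. ∎

## 4. Sequencing

It remains to check that $\mathtt{test}$ behaves as a conditional. The point needing care is that $\mathtt{bind}$ passes on its result unevaluated.

**Lemma 2.** *For closed $M,A,B:D\,\mathtt{int}$,*

$$\mu_{\mathtt{test}(M,A,B)}=\mu_M(0)\,\mu_A+\mu_M({\ne}0)\,\mu_B .$$

*Proof.* Let $I$ be the frame $[\mathtt{if}\ \_=0\ \mathtt{then}\ A\ \mathtt{else}\ B]$ and let $K=\lambda v.I[v]$, so that $\mathtt{test}(M,A,B)=\mathtt{bind}\,M\,K$. Translate the configurations of $T(M)$ by replacing the base of the stack. For a sequence of frames $F$, put

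$$\Phi([\_]F\cdot L)=[\_][\mathtt{bind}\,\_\,K]F\cdot L,\qquad \Phi([\mathtt{ret}\,\_]F\cdot L)=[\_]\,I\,F\cdot L .$$

The run of $\mathtt{test}(M,A,B)$ starts with a push to $\Phi([\_]\cdot M)$. For a node $s$ of $T(M)$ there are three cases.

1. Suppose $s=[\_]\cdot\mathtt{ret}\,L$. Its only child is $t=[\mathtt{ret}\,\_]\cdot L$. Correspondingly, $\Phi(s)$ reaches $\Phi(t)$ by steps of weight 1:
$$\Phi(s)\to[\_]\cdot KL\to[\_][\_\,L]\cdot K\to[\_]\cdot I[L]\to[\_]\,I\cdot L=\Phi(t).$$

2. Suppose $s=[\mathtt{ret}\,\_]\cdot n$. Then $\Phi(s)$ steps to $[\_]\cdot A$ if $n=0$, and to $[\_]\cdot B$ otherwise.

3. In all other cases, the steps from $\Phi(s)$ are exactly the steps $\Phi(s)\to\Phi(t)$ with $s\to t$, and they have the same weights. Indeed, if $F$ is nonempty, then $s$ and $\Phi(s)$ have the same focus and top frame, and no rule looks deeper. If $F$ is empty, then outside cases 1 and 2 only (push), (rec) or (choice) can apply to either configuration, and these rules do not inspect the stack.

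So, up to relabelling nodes and inserting steps of weight 1, $T(\mathtt{test}(M,A,B))$ is $T(M)$ with a copy of $T(A)$ attached at each leaf that returns 0, and a copy of $T(B)$ attached at each leaf that returns a nonzero integer. Outside these copies every stack has base $[\_]$, so no node there returns. Summing the weights of the leaves that return a given integer proves the formula. ∎

## 5. Proof of the theorem

Two facts are immediate from the definition of $\mu$. First, $\mu_{M\oplus N}=\frac12(\mu_M+\mu_N)$. Second, $\mu_M=\mu_N$ whenever $[\_]\cdot M$ reaches $[\_]\cdot N$ by steps of weight 1. We then say that $M$ *reduces to* $N$.

**Upper bound.** The term $\mathtt{portest}\,P$ reduces to the body of $\mathtt{portest}$ with $P$ in place of $f$. Three applications of Lemma 2 give

$$\mu_{\mathtt{portest}\,P}=p_1p_2p_3\,\delta_0.\tag{2}$$

By the inequality of arithmetic and geometric means and Lemma 1,

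$$p_1p_2p_3\le\Big(\frac{p_1+p_2+p_3}{3}\Big)^3\le\frac8{27}.\tag{3}$$

**Attainment.** For closed $M,N$, the term $\mathtt{pmpor}\,M\,N$ reduces to

$$R=\mathtt{rec}\big(\lambda r.\ (\mathtt{lror}\,M\,N\oplus\mathtt{rlor}\,M\,N)\oplus(\mathtt{tt}\oplus r)\big),$$

which reduces to $(\mathtt{lror}\,M\,N\oplus\mathtt{rlor}\,M\,N)\oplus(\mathtt{tt}\oplus R)$. Therefore $\mu_R=\frac14(\mu_{\mathtt{lror}\,M\,N}+\mu_{\mathtt{rlor}\,M\,N}+\delta_0+\mu_R)$. All values are finite, so

$$\mu_{\mathtt{pmpor}\,M\,N}=\mu_R=\tfrac13\big(\mu_{\mathtt{lror}\,M\,N}+\mu_{\mathtt{rlor}\,M\,N}+\delta_0\big).$$

The terms $\mathtt{lror}\,M\,N$ and $\mathtt{rlor}\,M\,N$ reduce to $\mathtt{test}(M,\mathtt{tt},N)$ and $\mathtt{test}(N,\mathtt{tt},M)$. Lemma 2 now gives the following table.

| $(M,N)$ | $\mu_{\mathtt{lror}\,M\,N}$ | $\mu_{\mathtt{rlor}\,M\,N}$ | $\mu_{\mathtt{pmpor}\,M\,N}$ |
|---|---|---|---|
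| $(\mathtt{ff},\mathtt{ff})$ | $\delta_1$ | $\delta_1$ | $\frac23\delta_1+\frac13\delta_0$ |
| $(\mathtt{tt},\Omega)$ | $\delta_0$ | $0$ | $\frac23\delta_0$ |
| $(\Omega,\mathtt{tt})$ | $0$ | $\delta_0$ | $\frac23\delta_0$ |

Thus $p_1=p_2=p_3=2/3$ for $P=\mathtt{pmpor}$, and (2) gives $8/27$. ∎

## 6. Two remarks

**Every optimal program starts like $\mathtt{pmpor}$.** Suppose $P$ attains $8/27$. Equality in (3) forces $p_1=p_2=p_3=2/3$. The last line of the proof of Lemma 1 then forces $d=0$ and equality throughout (1). Hence $a=b=c=1/3$. In other words, $P$ does each of the following with probability exactly $1/3$: it evaluates its left argument first, it evaluates its right argument first, or it answers "true" without evaluating either.

**The optimization step in [5].** The arXiv text of [5] relaxes its constraints to the condition that the three calls have termination probabilities summing to at most 2. That condition fails for $\lambda x.\lambda y.\mathtt{tt}$, where the sum is 3. The slip does not affect the theorem. What is needed is the bound on the sum of the success probabilities, as in Lemma 1, and that bound does follow from the constraints listed there.
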